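# Controllability for conservation laws with discontinuous flux: a short proof by exchanging tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the exact and optimal controllability results of Adimurthi, Ghoshal and Marcati for a convex conservation law whose flux jumps at one point. Exchanging the tails of two crossing paths shows that the least action satisfies the Monge inequality. It follows that every monotone assignment of starting points to characteristics is realised by an explicit initial datum. This yields the whole attainable set, localised exact controllability and, with Helly's theorem, optimal controls. Both original theorems need a correction as printed. We give counterexamples and prove the sharp versions under the original hypotheses.

## 1. Introduction

### Setting

Let $f,g\in C^1(\mathbb R)$ be strictly convex and superlinear, with minimum points $\theta_f,\theta_g$. Fix $T>0$ and consider
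$$u_t+F(x,u)_x=0,\qquad u(\cdot,0)=u_0\in L^\infty(\mathbb R),\qquad F(x,\cdot)=\begin{cases}f,&x>0,\\ g,&x<0.\end{cases}\tag{1}$$
Write $F'$ and $F^*$ for the derivative and the Legendre transform in the second variable. The function $F^*(x,\cdot)$ is $C^1$ and strictly convex, and its derivative is the inverse of $F'(x,\cdot)$. Put
$$A=\max(\min f,\min g)=-\min(f^*(0),g^*(0)).$$

A *path* is a continuous piecewise affine map $\gamma:[0,T]\to\mathbb R$. Off the interface $x=0$, its *state* is the number $p$ with $F'(\gamma,p)=\dot\gamma$. Its *action* is
$$S(\gamma)=\int_{\{\gamma\ne0\}}F^*(\gamma,\dot\gamma)\,dt-A\,|\{\gamma=0\}|.$$
Let $c(y,x)$ be the infimum of $S$ over paths from $y$ to $x$. A path attaining it is *optimal*. If $v_0$ is a primitive of $u_0$, the solution at time $T$ is
$$u(\cdot,T)=v',\qquad v(x)=\inf_y\,[v_0(y)+c(y,x)].\tag{2}$$
A *characteristic* to $x$ is an optimal path from a minimiser $y$ in (2).

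Adimurthi and Veerappa Gowda [3] proved that this formula, used at every time, gives a bounded weak solution of (1) satisfying Kruzhkov's inequalities off the interface and the interface entropy condition. They minimise over a smaller class of paths, which by Lemma 1 makes no difference. This is the notion of solution used in [1], and we take (2) as its definition. We use no other result about (1).

### Previous results

The case $f=g$ was treated in [4, 5]. For $f\ne g$, Adimurthi, Ghoshal and Marcati [1] stated two theorems:

- **Exact control** [1, Theorem 5.1]: a class of targets can be reached on a bounded interval by changing the datum on a bounded interval.
- **Optimal control** [1, Theorem 4.1]: a certain tracking cost has a minimiser.

Their argument excludes rarefactions from the interface, discretises the target, solves backward Riemann problems, proves BV bounds, and passes to the limit in two boundary value problems. Large shocks then shield the target from the exterior datum.

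Adimurthi and Ghoshal [2] pointed out that [1] overlooks characteristics reflected at the interface. They redefined the reachable set and gave a backward construction in three regions. Ancona and Chiri [6] described attainable profiles by Oleinik-type inequalities. The most complete results are those of Ancona and Talamini [7, 8], for $C^2$ uniformly convex fluxes and all interface connections. They found profiles missed in [2, 6] and identified the attainable set with the fixed points of a backward-forward operator, by a case analysis of generalised characteristics.

### What is new

For $x\ne0$, let $w(y,x)$ be the final state of an optimal path from $y$ to $x$, chosen as in the explicit formula (5) below. Let $I$ be $\mathbb R$ or a bounded open interval. A *foot map* on $I$ is a nondecreasing $Y:I\to\mathbb R$ such that $Y(x)-x$ is bounded. Put
$$W_Y(x)=w(Y(x),x).$$
Let $\mathcal A$ be the set of $u_0\in L^\infty$ equal to $\theta_g$ near $-\infty$ and to $\theta_f$ near $+\infty$. Let $\mathcal Y$ be the set of foot maps on $\mathbb R$ with $Y(x)=x$ for large $|x|$. Profiles that agree a.e. are identified.

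**Theorem 1.**

(a) *The profiles $u(\cdot,T)$ with $u_0\in L^\infty$ are exactly the $W_Y$ with $Y$ a foot map on $\mathbb R$.*

(b) *The profiles with $u_0\in\mathcal A$ are exactly the $W_Y$ with $Y\in\mathcal Y$.*

(c) *Let $(C_1,C_2)$ and $(B_1,B_2)$ be bounded intervals, and let $Y$ be a nondecreasing map of the first into a compact subinterval of the second. Then every $\bar u_0\in L^\infty(\mathbb R\setminus(B_1,B_2))$ extends to a datum $u_0\in L^\infty(\mathbb R)$ with $u(\cdot,T)=W_Y$ on $(C_1,C_2)$.*

The main novelty is the proof. The entire backward construction is replaced by Lemma 3, which treats straight, refracted and reflected characteristics alike. The shielding shocks are replaced by a cutoff function. No approximate solutions, BV estimates or interface traces are needed.

We then deduce the two theorems of [1]. **Neither is true exactly as printed**, so we prove their sharp forms.

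- **Theorem 2.** The exact control theorem holds as printed when $\min f=\min g$. In general it holds for a given target if and only if one explicit inequality does. Example 1 shows that this inequality can fail, because of the reflections noted in [2].
- **Theorem 3.** The auxiliary functional that [1] actually minimises, completed to allow reflections, always has a minimiser, realised by a datum in $\mathcal A$. Its minimum equals the infimum of the printed cost. Example 2, which appears to be new, shows that the printed cost need not attain this infimum.

We do not reprove the pointwise descriptions in [6, 7] or treat other interface connections.

**Sources of ideas.** The backward formula (8) is standard for continuous Hamiltonians [9, 10]. Colombo and Perrollaz [11] use it to characterise attainability when $f=g$. The least action at a junction was computed, for smoother Lagrangians, by Imbert, Monneau and Zidani [12]. Lemma 3 adapts the Spence–Mirrlees argument that monotone allocations are implementable; see Rochet [13]. The same argument is familiar in one-dimensional optimal transport.

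## 2. Optimal paths

Let $f_+^{-1},g_+^{-1}$ be the inverses of the increasing branches of $f,g$, and $f_-^{-1},g_-^{-1}$ those of the decreasing branches. At a flux level $E\ge A$, the outgoing and incoming states are
$$p(x,E)=\begin{cases}f_+^{-1}(E),&x>0,\\ g_-^{-1}(E),&x<0,\end{cases}\qquad q(y,E)=\begin{cases}f_-^{-1}(E),&y>0,\\ g_+^{-1}(E),&y<0.\end{cases}$$
Travelling from $y$ to $0$ and on to $x$ with these states takes time
$$\tau(y,x,E)=\frac{|y|}{|F'(y,q(y,E))|}+\frac{|x|}{|F'(x,p(x,E))|}\in[0,\infty].$$
Here and below, a term with a factor $x=0$ or $y=0$ is zero. Unless $x=y=0$, the time $\tau$ decreases continuously and strictly to $0$ as $E$ increases. So we may define
$$e(y,x)=\min\{E\ge A:\ \tau(y,x,E)\le T\}.$$
The function $e$ is continuous, since for $E>A$ the sets $\{e<E\}=\{\tau(\cdot,\cdot,E)<T\}$ and $\{e>E\}=\{\tau(\cdot,\cdot,E)>T\}$ are open.

Let $\beta$ be the path that goes from $y$ to $0$ with state $q(y,e)$, waits for the time $T-\tau(y,x,e)$, and goes to $x$ with state $p(x,e)$. It waits only if $e=A$. It never waits if $xy<0$, because then $\tau(y,x,A)=\infty$. Put
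$$K(y,x)=S(\beta),\qquad D(y,x)=\begin{cases}TF^*\big(x,\frac{x-y}T\big),&x\ne0,\ xy\ge0,\\ +\infty,&\text{otherwise}.\end{cases}$$
When finite, $D$ is the action of the straight segment from $y$ to $x$.

**Lemma 1.** *Among paths from $y$ to $x$ that meet the interface, $\beta$ is the unique one of least action, and*
$$K(y,x)=\max_{E\ge A}\,[\,x\,p(x,E)-y\,q(y,E)-TE\,].\tag{3}$$
*Every optimal path is $\beta$ or the segment. The function $c=\min(D,K)$ is locally Lipschitz.*

*Proof.* Fenchel's inequality says that $F^*(z,\xi)\ge a\xi-F(z,a)$, with equality exactly when $\xi=F'(z,a)$. Let $\gamma(s)=0$ and $E\ge A$. Apply the inequality along $\gamma$, with $a=q(\gamma,E)$ before time $s$ and $a=p(\gamma,E)$ after it. On the interface use $-A\ge-E$. Since $p(\cdot,E)$ and $q(\cdot,E)$ are constant on each half-line, integration gives
$$S(\gamma)\ge x\,p(x,E)-y\,q(y,E)-TE.\tag{4}$$
Equality holds exactly when $\gamma$ has these states off the interface and, if $E>A$, spends no time on it.

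For $E=e(y,x)$, the path $\beta$ satisfies these conditions. No other path does, because an incoming state never moves a path away from $0$ and an outgoing state never moves it towards $0$. This proves the first assertion. A path avoiding the interface has action at least $D$ by Jensen's inequality, with equality only for the segment. Hence $c=\min(D,K)$.

Locally, the maximum in (3) may be restricted to a bounded set of levels, so $K$ is locally Lipschitz. Where $xy\le0$ we have $c=K$. On the closed quadrant $x,y\ge0$ we have $c=\min\{K,Tf^*((x-y)/T)\}$, and likewise with $g^*$ on $x,y\le0$. So $c$ is locally Lipschitz. ∎

For $x\neq0$ we now define
$$w(y,x)=\begin{cases}F'(x,\cdot)^{-1}\big(\frac{x-y}T\big),&D(y,x)\le K(y,x),\\[2pt] p(x,e(y,x)),&K(y,x)<D(y,x).\end{cases}\tag{5}$$

An optimal path to $x\ne0$ is *direct* if it is a segment with $xy\ge0$. Otherwise it is *indirect*: it equals $\beta$ and leaves the interface at a time $t>0$. If its final state is $a$, then $TF'(x,a)/x$ equals $1-y/x$ in the first case and $T/(T-t)$ in the second. Thus
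$$\text{the path is indirect}\iff TF'(x,a)/x>1.\tag{6}$$

**Lemma 2.**

(i) *(Monge inequality.) If $x\le x'$, then $c(y,x')-c(y,x)$ is nonincreasing in $y$.*

(ii) *If an optimal path from $y$ to $x\ne0$ has final state $a$, then $c(y,x+h)\le c(y,x)+ah+o(h)$ as $h\to0$.*

(iii) *For each $M$ there is $N$ such that $D<K$ when $|x-y|\le M$ and $|x|\ge N$. On the strip $|x-y|\le M$, the function $c$ is Lipschitz and $w$ is bounded.*

(iv) *For each $\lambda>0$ we have $c(y,x)\ge\lambda|x-y|-C_\lambda$. If $\psi$ is Lipschitz, then $\inf_y[\psi(y)+c(y,x)]$ is attained, its minimisers lie within a fixed distance of $x$, and it is Lipschitz in $x$. The same holds with the roles of $x$ and $y$ exchanged.*

*Proof.* (i) Let $y\le y'$. Optimal paths from $y$ to $x'$ and from $y'$ to $x$ must meet. Exchanging their tails at a meeting time preserves the total action. Hence
$$c(y,x)+c(y',x')\le c(y,x')+c(y',x).$$

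(ii) On a short final interval of fixed length $\varepsilon$, change the velocity from $\xi$ to $\xi+h/\varepsilon$. The action changes by $\varepsilon[F^*(x,\xi+h/\varepsilon)-F^*(x,\xi)]=ah+o(h)$.

(iii) Let $|x-y|\le M<|x|$. Then $D$ is bounded. Taking $E=A+1$ in (3) gives
$$K\ge x\,[p(x,E)-q(x,E)]-C_M\ge\kappa|x|-C_M$$
for some $\kappa>0$. So for large $|x|$ we have $D<K$, and $c$ and $w$ depend only on $x-y$ and the sign of $x$. The rest of the strip is bounded, and there we use Lemma 1 and the continuity of $e$.

(iv) Fenchel's inequality with $a=\pm\lambda$ gives the lower bound. Constant paths show that $c(x,x)$ is bounded above. Taking $\lambda>\operatorname{Lip}\psi$ and comparing with $y=x$ therefore confines the infimum to a strip $|x-y|\le M$. Now apply (iii) with $M+1$. ∎

By (ii), a characteristic to $x\neq0$ with final state $a$ gives $v(x+h)\le v(x)+ah+o(h)$ for both signs of $h$. Consequently:
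$$\text{if $v$ is differentiable at $x\ne0$, every characteristic to $x$ has final state $v'(x)$.}\tag{7}$$

## 3. Proof of Theorem 1

Let $Y$ be a foot map on $I$. By (5) and Lemma 2(iii), $W_Y$ is Borel and bounded. Let $V$ be a primitive of $W_Y$, and define
$$\varphi(y)=\sup_{x\in I}\,[V(x)-c(y,x)].\tag{8}$$

**Lemma 3.** *Let $v_0$ be Lipschitz, with $v_0\ge\varphi$ on $\mathbb R$ and $v_0=\varphi$ on $Y(I)$. Then $v=V$ on $I$, and $Y(x)$ is a minimiser in (2) for every $x\in I$. In particular, $u(\cdot,T)=W_Y$ on $I$.*

*Proof.* Fix $x_0\in I$ and put $y_0=Y(x_0)$. Let $x\in I\setminus\{0\}$ and let $h\downarrow0$. If $x>x_0$, then $Y(x)\ge y_0$, so Lemma 2(i) and (ii) give
$$c(y_0,x)-c(y_0,x-h)\ \ge\ c(Y(x),x)-c(Y(x),x-h)\ \ge\ hW_Y(x)+o(h).$$
If $x<x_0$, then $Y(x)\le y_0$, and they give
$$c(y_0,x+h)-c(y_0,x)\ \le\ c(Y(x),x+h)-c(Y(x),x)\ \le\ hW_Y(x)+o(h).$$
Thus the locally Lipschitz function $V-c(y_0,\cdot)$ has derivative $\ge0$ a.e. to the left of $x_0$ and $\le0$ a.e. to the right. It is therefore maximal at $x_0$, which means that
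$$v_0(y_0)+c(y_0,x_0)=\varphi(y_0)+c(y_0,x_0)=V(x_0).$$
For every $y$, (8) gives $v_0(y)+c(y,x_0)\ge\varphi(y)+c(y,x_0)\ge V(x_0)$. ∎

*Proof of (a).* Let $Y$ be a foot map on $\mathbb R$. Then $\varphi$ is Lipschitz by Lemma 2(iv). By Lemma 3, the datum $u_0=\varphi'$ produces $W_Y$.

Conversely, given $u_0$, let $Y(x)$ be the least minimiser in (2). By Lemma 2(iv), $Y(x)-x$ is bounded and $v$ is Lipschitz. Let $x<x'$ and $y<Y(x)$. Then $y$ is strictly worse than $Y(x)$ for the endpoint $x$. By Lemma 2(i), it is also strictly worse for the endpoint $x'$. So $Y(x')\ge Y(x)$. Finally, (7) gives $u(\cdot,T)=W_Y$.

*Proof of (b).* Let $Y\in\mathcal Y$. For large $|y|$, Lemma 3 and Lemma 2(iii) give $\varphi(y)=V(y)-TF^*(y,0)$. Hence $\varphi'(y)=w(y,y)$, which is $\theta_f$ on the right and $\theta_g$ on the left. So $\varphi'\in\mathcal A$.

Conversely, let $u_0\in\mathcal A$ and let $x$ be large. Near any minimiser, the function minimised in (2) is $\theta_fy+Tf^*((x-y)/T)$ plus a constant. Its only critical point is $y=x$, so $Y(x)=x$. The same argument applies near $-\infty$.

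*Proof of (c).* Take $I=(C_1,C_2)$. As $I$ is bounded, $\varphi$ is locally Lipschitz, and $\varphi(y)/|y|\to-\infty$ as $|y|\to\infty$ by Lemma 2(iv). Extend $\bar u_0$ by zero and choose a primitive $\bar v$ whose additive constant is so large that $\bar v\ge\varphi$ on $\mathbb R$. Take $\chi\in C_c^\infty(B_1,B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $Y(I)$. Then
$$v_0=\chi\varphi+(1-\chi)\bar v$$
satisfies the hypotheses of Lemma 3, and $v_0'=\bar u_0$ outside $(B_1,B_2)$. ∎

## 4. The exact control theorem of [1]

Write $I_r$ for the open interval between $0$ and $r$. When $F(x,u)\ge A$, the speed before refraction is
$$\Psi(x,u)=\begin{cases}g'\big(g_+^{-1}(f(u))\big),&x>0,\\ f'\big(f_-^{-1}(g(u))\big),&x<0.\end{cases}$$
In the notation of [1], $\Psi(x,u)=h_\pm(F'(x,u))$.

The "reachable set" of [1, §5] consists of the following targets. Let $C_1<0<C_2$, $B_1<0<B_2$, $\delta>0$ and $R\in(C_1,C_2)$. Let
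$$Y:(C_1,C_2)\to[B_1+\delta,B_2-\delta]$$
be nondecreasing, with $(x-R)Y(x)\ge0$. This map is called $\rho$ on $I_R$ and $y$ elsewhere in [1]. The target $W$ satisfies
$$F'(x,W)=\frac{x-Y(x)}T\quad\text{off }I_R,$$
while on $I_R$ there is $t(x)\in[0,T)$ with
$$F'(x,W)=\frac{x}{T-t(x)},\qquad -Y(x)=t(x)\,\Psi(x,W).$$

**Theorem 2.** *For such a target $W$, consider the condition*
$$D(Y(x),x)\le K(Y(x),x)\quad\text{for a.e. }x\in(C_1,C_2)\setminus I_R.\tag{9}$$
*If (9) holds, every $\bar u_0\in L^\infty(\mathbb R\setminus(B_1,B_2))$ extends to a bounded datum with $u(\cdot,T)=W$ on $(C_1,C_2)$. If (9) fails, no bounded datum produces $W$ there. Condition (9) always holds when $\min f=\min g$.*

*Proof.* Let $x\in I_R$ and $E=F(x,W(x))$. The broken line through the space-time points $(Y(x),0)$, $(0,t(x))$ and $(x,T)$ gives equality in (4). Indeed, it has the required states. It waits only if $Y(x)=0<t(x)$, and then $\Psi=0$, which forces $E=A$. Since $xY(x)\le0$, every path from $Y(x)$ to $x$ meets the interface. So this broken line is the unique optimal path, and $W(x)=W_Y(x)$.

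Off $I_R$, condition (9) and formula (5) give $W=W_Y$. Theorem 1(c) now proves the first assertion.

Conversely, suppose that some datum produces $W$. For a.e. $x\notin I_R$ we have $xY(x)\ge0$, and by (7) a characteristic to $x$ has final velocity $(x-Y(x))/T$. By (6) it is direct, so it is the segment from $Y(x)$. Its optimality is (9).

Finally, let $\min f=\min g$, so that $-A=f^*(0)=g^*(0)$. If $x\ne0$ and $xy\ge0$, then $K=\int_0^TF^*(x,\dot\beta)\,dt\ge D$ by Jensen's inequality. ∎

**Example 1: condition (9) cannot be dropped.** Let $T=1$, $f=u^2/2$ and $g=(u^2+1)/2$, so that $A=1/2$. For $0<x<1/4$, go from $x$ to $0$ at unit speed, wait, and return at unit speed. The action is $2x-\frac12<0=D(x,x)$.

Take $(C_1,C_2)=(-1,1)$, $(B_1,B_2)=(-2,2)$ and $R=1/8$. Let $Y=-1$ for $x<R$ and $Y(x)=x$ for $x\ge R$. The resulting target belongs to the class of [1] but violates (9) on $(1/8,1/4)$. It is therefore unattainable.

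## 5. The optimal control theorem of [1]

Let $k$ be a measurable target such that $\eta(x)=F'(x,k(x))$ has compact support. We assume $\eta\in L^2$, since otherwise all the costs below are identically $+\infty$.

For $u_0\in\mathcal A$, the region fed by the interface is $(L_1,R_1)$. Here $R_1$ is the infimum of the points $x>0$, and $L_1$ the supremum of the points $x<0$, to which all characteristics are direct. The cost in [1] is
$$J(u_0)=\int_{L_1}^{R_1}|\Psi(x,u(x,T))-\eta|^2\,dx+\int_{\mathbb R\setminus(L_1,R_1)}|F'(x,u(x,T))-\eta|^2\,dx .$$

The proof in [1] minimises an auxiliary functional, in which the point where the feet change sign is a separate variable. Accordingly, a *pair* $(Y,r)$ consists of a foot map on $\mathbb R$ and a number $r$ such that $(x-r)Y(x)\ge0$ for all $x$. Define
$$Z=I_r\cup\{x\neq0:\ TF'(x,W_Y(x))/x>1\},\qquad \Phi(x)=\begin{cases}\Psi(x,W_Y(x)),&x\in Z,\\ F'(x,W_Y(x)),&x\notin Z,\end{cases}$$
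$$\tilde J(Y,r)=\|\Phi-\eta\|_{L^2}^2 .$$
For $x\in Z$, the optimal path selected in (5) is $\beta$, so $\Psi$ is defined there. If $\min f=\min g$, then $Z=I_r$ a.e., and $\tilde J$ is the auxiliary functional of [1, §4]. In general, $Z$ also contains the endpoints of reflected paths.

Call a pair *proper* if $Y$ has no zero in $I_r$. Every foot map on $\mathbb R$ belongs to a proper pair: choose the admissible $r$ nearest to $0$.

**Theorem 3.**

(a) *If $u_0\in\mathcal A$ produces $W_Y$ and $(Y,r)$ is proper, then $J(u_0)=\tilde J(Y,r)$.*

(b) *The functional $\tilde J$ attains its minimum at a pair with $Y\in\mathcal Y$. The corresponding profile is produced by the datum $\varphi'\in\mathcal A$ from (8), and*
$$\min\tilde J=\inf_{\mathcal A}J.$$
*In particular, $J$ has a minimiser if and only if some minimising pair with $Y\in\mathcal Y$ is proper.*

(c) *The cost $J_0(u_0)=\int_{\mathbb R}|F'(x,u(x,T))-\eta|^2dx$ always attains its minimum on $\mathcal A$.*

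The two costs $J$ and $\tilde J$ differ only in how they count a rarefaction fan issuing from the origin. The cost $\tilde J$ may regard part of that fan as having crossed the interface at time $0$.

*Proof.* **Step 1: proof of (a).** Let $v$ be differentiable at $x>0$. By (6) and (7), the characteristics to $x$ are all direct or all indirect. If $x<R_1$, they are indirect by the definition of $R_1$.

If $x>R_1$, choose $x'\in(0,x)$ to which all characteristics are direct. An indirect characteristic to $x$ would meet one of these after leaving the interface. Exchanging tails preserves the total cost $v(x)+v(x')$, so it would produce an indirect characteristic to $x'$. This is impossible.

The same argument applies for $x<0$. Thus, up to a null set,
$$(L_1,R_1)=\{x:\ TF'(x,u(x,T))/x>1\}.\tag{10}$$
For a proper pair we have $xY(x)<0$ on $I_r$, so the paths ending there are indirect. Hence $Z=(L_1,R_1)$ a.e., which proves (a).

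**Step 2: if pairs $(Y_n,r_n)$ converge pointwise to a pair $(Y,r)$, then $\Phi_n\to\Phi$ a.e.** By Lemma 3 and (7), for a.e. $x$ all optimal paths from $Y(x)$ to $x$ have final state $W_Y(x)$. Fix such an $x\notin\{0,r\}$.

Consider a subsequence along which the same line of (5) applies. The functions $c$, $K$ and $e$ are continuous, and so is $D(\cdot,x)$ on the closed half-line where it is finite. So along this subsequence $W_{Y_n}(x)$ tends to the final state of an optimal path from $Y(x)$ to $x$. It follows that $W_{Y_n}(x)\to W_Y(x)$.

It remains to show that, for large $n$, we have $x\in Z_n$ if and only if $x\in Z$. If $x\in Z$, then $x\in Z_n$ eventually, because the defining inequalities are strict.

Suppose that $x\notin Z$ but $x\in Z_n$ infinitely often. For large such $n$ we have $x\notin I_{r_n}$ and $xY_n(x)\ge0$, and the selected path is indirect. It must wait, since otherwise Jensen's inequality would make the segment strictly cheaper. Hence $W_{Y_n}(x)=p(x,A)$ for these $n$. This constant value equals the limit $W_Y(x)$, so $x\in Z$, a contradiction.

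**Step 3: existence of a minimising pair.** A bound on $|\Phi(x)|$ bounds all speeds of the selected path from $Y(x)$ to $x$. Indeed, off $Z$ the path is a segment with velocity $\Phi(x)$. On $Z$ it is $\beta$, and a bound on $|\Psi|$ bounds its flux level $e$. So for each $a$ there is $m(a)$, independent of the pair and of $x$, such that
$$|\Phi(x)|\le a\ \Longrightarrow\ |Y(x)-x|\le m(a).$$

By Lemma 2(iii), $\tilde J(\mathrm{id},0)<\infty$. A minimising sequence therefore satisfies $\|\Phi_n\|_{L^2}\le a$ for some $a$, and every unit interval contains a point where $|\Phi_n|\le a$. By monotonicity,
$$|Y_n(x)-x|\le M:=m(a)+1\quad\text{for all }x,$$
and hence $|r_n|\le M$. By Helly's theorem, a subsequence converges pointwise to a pair $(Y,r)$. By Step 2 and Fatou's lemma, this pair minimises $\tilde J$.

Now take $N>M$ as in Lemma 2(iii), so large that $\eta=0$ outside $[-N,N]$. Replace $Y(x)$ by $\max(x,Y(N))$ for $x>N$, and by $\min(x,Y(-N))$ for $x<-N$. The result is a pair with $Y\in\mathcal Y$, and $|Y(x)-x|$ has not increased. For $|x|>N$ the integrand of $\tilde J$ is $|x-Y(x)|^2/T^2$, so the new pair is still a minimiser. The proof of Theorem 1(b) shows that $\varphi'\in\mathcal A$ produces its profile.

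**Step 4: equality of the infima.** Part (a) and Theorem 1 give $\inf J\ge\min\tilde J$. Let $(Y,r)$ be the minimiser just found. Assume $r\ge0$, the other case being symmetric. Put
$$Y_\varepsilon=\min(Y,-\varepsilon)\ \text{ on }(-\infty,r),\qquad Y_\varepsilon=Y\ \text{ on }[r,\infty).$$
Then $Y_\varepsilon\in\mathcal Y$, the pair $(Y_\varepsilon,r)$ is proper, and $Y_\varepsilon\to Y$ as $\varepsilon\downarrow0$. By Lemma 2(iii), the functions $\Phi_\varepsilon$ with $\varepsilon\le1$ are uniformly bounded and have a common compact support. Part (a), Step 2 and dominated convergence give
$$\inf_{\mathcal A} J\le\tilde J(Y_\varepsilon,r)\longrightarrow\tilde J(Y,r).$$
This proves (b).

**Step 5: proof of (c).** Repeat Step 3 with $\Phi=F'(x,W_Y)$ everywhere. The final speed of $\beta$ also bounds its flux level, and the required convergence $W_{Y_n}\to W_Y$ was proved in Step 2. ∎

**Example 2: $J$ need not attain its infimum.** Let $T=1$, $f=u^2/2$, $g=2u^2$ and $k=\eta=2x\,\mathbf 1_{(0,1)}$. Then $\Psi(x,u)=2|u|$ for $x>0$. Take any $u_0\in\mathcal A$ and write $u=u(x,1)$. By (10), at a.e. $x\in(0,1)$ one of the following holds:

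- $x<R_1$, so that $u>x$ and $\Psi(x,u)=2u>\eta(x)$;
- $x>R_1$, so that $f'(u)=u\le x<\eta(x)$.

Hence $J(u_0)>0$.

On the other hand, let $Y=-\varepsilon$ on $(-\varepsilon,1)$ and $Y(x)=x$ elsewhere. By Theorem 1(b), some datum in $\mathcal A$ produces $W_Y$. On $(0,1)$, the equation $\tau=1$ reads $\varepsilon/(2W_Y)+x/W_Y=1$, so $\Psi=2W_Y=2x+\varepsilon$. On $(-\varepsilon,0)$ we have $g'(W_Y)=x+\varepsilon$, and elsewhere $W_Y=0$. This datum has cost $J=\varepsilon^2+\varepsilon^3/3$.

Thus $\inf_{\mathcal A}J=0$ is not attained, and Theorem 3(b) cannot be strengthened to the printed form of [1, Theorem 4.1].
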